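# Asymmetric Polychronakos–Frahm spin chains and Berry–Tabor's conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the partition function of an $m^2$-parameter family of spin chains with two-body interactions. The family contains the su($m$) Polychronakos–Frahm chain of $BC_N$ type and its supersymmetric and polarized versions. Its generic member is not Hermitian, but has a real spectrum, given by a vertex-model energy plus a weighted number of inversions. It includes a chain for each complex reflection group $G(r,1,N)$, which an explicit operator splits into free modes and a chain of type $A$. We then prove that the spacings distribution becomes Poissonian, as predicted by Berry and Tabor, in two limits. The first is the Hermitian $BC_N$ chain in a random uniform field of bounded strength, for $m\to\infty$ and any $N\ge m$. The second is a single symmetry sector of the chain with $m=N\to\infty$, with a random asymmetry that may be as small as any power of $1/N$.

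## I. Introduction

The chains of Haldane and Shastry [1] and of Polychronakos and Frahm (PF) [2] are among the few interacting spin systems whose partition function is known for every number of sites $N$. It is usually found by the freezing trick, which recovers the chain from the strong coupling limit of a dynamical spin model. For the chains of type $A$ the result is the partition function of a vertex model with nearest-neighbor interactions [3].

The PF chain of $BC_N$ type was shown to be integrable by Yamamoto and Tsuchiya [4]. Barba, Finkel, González-López and Rodríguez [5] computed its partition function. They found that for even $m$ it factors into those of $N$ free fermions and of an su($m/2$) chain of type $A$, and singled out this fact for further study. The computation was later extended to supersymmetric spins [6] and to polarized reflection operators [7]. The most general result we know of is due to Basu-Mallick and Datta [8], and was interpreted through branched motifs in Ref. [9]. Related deformations exist on the circle, namely the twisted chains of Fukui and Kawakami [10] and the $G(r,1,N)$ chains of Crampé and Young [11]. The latter do not reduce to the $BC_N$ chains for $r=2$.

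Berry and Tabor conjectured that a generic integrable system has Poissonian level spacings [12]. The $BC_N$ chain does not. In Ref. [5] its spacings were described by a "square root of a logarithm" law, which was then extended to other chains of this kind [6, 13]. These chains have since been regarded as exceptions to the conjecture.

This paper has two goals. First, we embed all the PF chains of $BC_N$ type in a family with $m^2$ continuous parameters and find its spectrum exactly. The known formula [8] is recovered when the matrix $\alpha$ defined below vanishes. For generic $\alpha$ the spectrum acquires a new, nonlocal term. We also realize the factorization of Ref. [5] by an explicit operator and extend it to every $G(r,1,N)$. Second, we prove that for many internal states the exceptional statistics is unstable: weak random perturbations within the solvable family produce Poisson's law. To our knowledge, neither the family nor these limit laws have appeared before.

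## II. The partition function of the asymmetric PF chain

Each of the $N$ sites carries one of $m$ colors, and each color is declared bosonic or fermionic. We write $\mathcal V=(\mathbb C^m)^{\otimes N}$, denote by $a_i$ the color at site $i$, and by $P_{ij}$ the graded exchange operator. Thus $P_{ij}$ is the usual permutation if all colors are bosonic, and minus this permutation if all are fermionic. The sites $y_i$ are the zeros of the Laguerre polynomial $L_N^{\beta-1}$, with $\beta>0$. Laguerre's equation gives

$$\sum_{j\ne i}\frac{2y_i}{y_i-y_j}=y_i-\beta .\tag{1}$$

The Hamiltonian we shall study is

$$\mathcal H=\sum_{i\ne j}\left[\frac{y_i+y_j}{(y_i-y_j)^2}+\frac{\lambda_{a_ia_j}+\alpha_{a_ia_j}\,y_i}{y_i-y_j}\right](1-P_{ij})+\sum_i h_{a_i}.\tag{2}$$

The $m^2$ real parameters are the fields $h_a$, an antisymmetric matrix $\lambda$, and a matrix $\alpha$ with

$$\alpha_{ab}=0\quad\text{for } a\le b.\tag{3}$$

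The number $k_a$ of sites of color $a$ is conserved. We call the subspace with given $\mathbf k=(k_1,\dots,k_m)$ a sector.

For bosonic colors and $h=0$, the operator $-\mathcal H$ generates a long-range exclusion process. Colors $a,b$ at sites $i,j$ are swapped at the rate

$$w_{ij}=\frac{2\big[(1+\lambda_{ab})y_i+(1-\lambda_{ab})y_j\big]}{(y_i-y_j)^2}+\frac{\alpha_{ab}y_i-\alpha_{ba}y_j}{y_i-y_j},$$

which is positive when $|\lambda_{ab}|\le1$ and $\alpha$ is small. In general the asymmetry cannot be gauged away. For $\alpha=0$ and one particle of color $a$ in a background of color $b$, the difference $w_{12}w_{23}w_{31}-w_{21}w_{32}w_{13}$ is a nonzero multiple of $\lambda_{ab}(1-\lambda_{ab}^2)$. Hence for $N\ge3$ no diagonal similarity makes $\mathcal H$ Hermitian unless $\lambda_{ab}\in\{0,\pm1\}$.

Let us first locate the $BC_N$ chain in this family. Fix an integer $r\ge2$, assign a class $c_a\in\{0,\dots,r-1\}$ to each color, and take

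$$\alpha=0,\qquad \lambda_{ab}=\operatorname{sgn}(c_b-c_a),\qquad h_a=2c_a/r .\tag{4}$$

Write $c_i$ for the class at site $i$, and set
$$\omega=e^{2\pi\mathrm i/r},\qquad S_i=\omega^{c_i},\qquad \zeta_i=y_i^{1/r},\qquad \Omega=\prod_i\zeta_i^{c_i}.$$
Then $\Omega P_{ij}\Omega^{-1}=(\zeta_i/\zeta_j)^{c_i-c_j}P_{ij}$. In the $(i,j)$ term of $\mathcal H_r\equiv\Omega\mathcal H\Omega^{-1}$, the coefficient of $-P_{ij}/(y_i-y_j)^2$ is therefore $y_i+y_j$ if $c_i=c_j$. It is $2\zeta_i^d\zeta_j^{r-d}$ if $c_i-c_j\equiv d \pmod r$ with $0<d<r$. These are the Fourier coefficients in

$$(y_i-y_j)\,\frac{\zeta_i+\omega^l\zeta_j}{\zeta_i-\omega^l\zeta_j}=y_i+y_j+2\sum_{d=1}^{r-1}\omega^{-ld}\zeta_i^d\zeta_j^{r-d}.$$

Moreover, Eq. (1) implies $\sum_{i\neq j}(c_i-c_j)/(y_i-y_j)=\sum_ic_i(1-\beta/y_i)$. We obtain

$$\mathcal H_r=\frac1r\sum_{i\ne j}\sum_{l=0}^{r-1}\frac{(\zeta_i+\omega^l\zeta_j)\,(1-S_i^lS_j^{-l}P_{ij})}{(\zeta_i-\omega^l\zeta_j)(y_i-y_j)}-\sum_{i\ne j}\frac{\chi(c_i-c_j)}{y_i-y_j}+\frac{2\beta}r\sum_i\frac{c_i}{y_i},\tag{5}$$

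where $\chi(d)=\operatorname{sgn}d-2d/r$ depends only on $d$ modulo $r$. The operators $S_i$ and $P_{ij}$ represent the group $G(r,1,N)$. For $r=2$ the function $\chi$ vanishes, and with $\xi_i=\sqrt{2y_i}$ we get

$$\mathcal H_2=\sum_{i\ne j}\left[\frac{1-P_{ij}}{(\xi_i-\xi_j)^2}+\frac{1-S_iS_jP_{ij}}{(\xi_i+\xi_j)^2}\right]+\beta\sum_i\frac{1-S_i}{\xi_i^2}.\tag{6}$$

This is the general $BC_N$ chain of Refs. [7–9]. The antiferromagnetic chain of Ref. [5] corresponds to fermionic colors, with $S_i$ equal to $\epsilon=\pm1$ times the spin reversal operator, written in its eigenbasis.

We now compute $\mathcal Z=\operatorname{tr}q^{\mathcal H}$, where $q=e^{-1/(k_BT)}$. Our method is an algebraic form of the freezing trick in which no limit is taken. Let $K_{ij}$ exchange the variables $x_i$ and $x_j$. Let $\mathcal M$ be the space of polynomial maps $F:\mathbb C^N\to\mathcal V$ with $K_{ij}F=P_{ij}F$ for all $i\neq j$. Define

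$$H=2\sum_ix_i\partial_i+\Gamma+D,\tag{7}$$

$$\Gamma=\sum_{i\ne j}\frac{\alpha_{a_ia_j}\,x_i}{x_i-x_j}(1-K_{ij})+\sum_ih_{a_i},$$

$$D=\sum_{i\ne j}\frac1{x_i-x_j}\left[\Big(\frac{x_i+x_j}{x_i-x_j}+\lambda_{a_ia_j}\Big)(1-K_{ij})-2(x_i\partial_i-x_j\partial_j)\right]-2\beta\sum_i\partial_i .$$

For a polynomial $F$, the quotient $(1-K_{ij})F/(x_i-x_j)$ is a polynomial, equal to $(\partial_i-\partial_j)F$ at $x_i=x_j$. So the square bracket in $D$, applied to $F$, vanishes at $x_i=x_j$. It follows that $\Gamma$ and $D$ map polynomials to polynomials, with $\Gamma$ preserving the degree and $D$ lowering it by one. Both commute with every $K_{ij}P_{ij}$, and hence act on $\mathcal M$. By Eq. (1), the total coefficient of $\partial_i$ in $H$ vanishes at $\mathbf x=\mathbf y$. Thus

$$(HF)(\mathbf y)=\mathcal H\,F(\mathbf y),\qquad F\in\mathcal M.\tag{8}$$

Let $\Lambda$ be the ring of symmetric polynomials in $\mathbf x$. Chevalley's theorem [14] states that $\mathbb C[\mathbf x]\cong\Lambda\otimes\mathcal R$, where $\mathcal R$ is a graded copy of the regular representation of the permutation group. Consequently $\mathcal M$ is a free $\Lambda$-module with a homogeneous basis $F_1,\dots,F_{m^N}$, of degrees $d_\mu$.

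Every $v\in\mathcal V$ is the value at $\mathbf y$ of an element of $\mathcal M$. To see this, take a polynomial $f$ equal to 1 at $\mathbf y$ and to 0 at the other permutations of $\mathbf y$, and sum $fv$ over all simultaneous permutations. The $m^N$ vectors $F_\mu(\mathbf y)$ therefore span $\mathcal V$, and form a basis. The same is true for any other $\Lambda$-basis of $\mathcal M$.

Expand $\Gamma F_\mu=\sum_\nu g_{\nu\mu}F_\nu$, where $g_{\nu\mu}\in\Lambda$ has degree $d_\mu-d_\nu$. Let $g^{(d)}$ be the constant block with $d_\mu=d_\nu=d$. Since $D$ lowers the degree, Eq. (8) shows that $\mathcal H$ is block triangular in the basis $F_\mu(\mathbf y)$, with diagonal blocks $2d+g^{(d)}$.

On the other hand, $\Gamma$ commutes with multiplication by $\Lambda$. On the subspace $\mathcal M_n$ of degree $n$ it is thus block triangular, and $g^{(d)}$ occurs once for each basis element of $\Lambda$ of degree $n-d$. With $(q^2)_N=\prod_{i=1}^N(1-q^{2i})$, this proves

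$$\mathcal Z=(q^2)_N\sum_{n\ge0}q^{2n}\operatorname{tr}_{\mathcal M_n}q^{\Gamma}.\tag{9}$$

It remains to find the eigenvalues of $\Gamma$. A basis of the vector space $\mathcal M$ is obtained by symmetrizing the states $\mathbf x^{\mathbf n}|a_1,\dots,a_N\rangle$ such that:

(i) $n_1\ge\dots\ge n_N\ge0$.

(ii) If $n_i=n_{i+1}$, then $a_i\le a_{i+1}$, with strict inequality when $a_i$ is fermionic.

Since $\Gamma$ commutes with the symmetrization, we may act with it first. A pair with $n_i=n_j$ contributes nothing. If $n_i>n_j$, $a_i=a$ and $a_j=b$, the two terms of $\Gamma$ belonging to this pair send $x_i^{n_i}x_j^{n_j}$ to

$$\alpha_{ab}\,x_i^{n_i}x_j^{n_j}-\alpha_{ba}\,x_i^{n_j}x_j^{n_i}+(\alpha_{ab}-\alpha_{ba})\sum_{l=1}^{n_i-n_j-1}x_i^{n_i-l}x_j^{n_j+l}.$$

The last terms decrease $\sum_in_i^2$. The second term preserves this sum. By Eq. (3) it occurs only for $b>a$, in which case it increases $\sum_in_ia_i$. Both sums are invariant under simultaneous permutations, so $\Gamma$ is triangular when the basis is ordered by them.

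The diagonal entry is $\sum_{n_i>n_j}\alpha_{a_ia_j}+\sum_ih_{a_i}$. By (i), (ii) and Eq. (3), the first sum equals $\sum_{i<j}\alpha_{a_ia_j}$, and so does not depend on $\mathbf n$.

Set $\delta(a,b)=1$ if $a>b$ or if $a=b$ is fermionic, and $\delta(a,b)=0$ otherwise. Conditions (i) and (ii) amount to $n_i-n_{i+1}\ge\delta(a_i,a_{i+1})$ and $n_N\geq0$. As in the classical enumeration of permutation statistics [15], the sum of $q^{2|\mathbf n|}$ at fixed $\mathbf a$ is then $q^{2\sum_ii\,\delta(a_i,a_{i+1})}/(q^2)_N$. Substituting into Eq. (9), we reach our first main result.

*For all values of the parameters,*

$$\mathcal Z=\sum_{\mathbf a\in\{1,\dots,m\}^N}q^{\mathcal E(\mathbf a)},\qquad \mathcal E(\mathbf a)=2\sum_{i=1}^{N-1}i\,\delta(a_i,a_{i+1})+\sum_{i<j}\alpha_{a_ia_j}+\sum_{i}h_{a_i}.\tag{10}$$

*The numbers $\mathcal E(\mathbf a)$ are the eigenvalues of $\mathcal H$, counted with algebraic multiplicity.*

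Every step above respects the color content, so Eq. (10) also holds in each sector. The spectrum is real and independent of $\beta$ and $\lambda$. The second term of $\mathcal E$ counts the inversions of $\mathbf a$, weighted by the colors involved, and it can remove all degeneracy. For instance, let $m=N$ and $\mathbf k=(1,\dots,1)$. This sector has $\binom N2+1$ levels for $\alpha=0$, and $N!$ levels for generic $\alpha$.

For $\alpha=0$ we can evaluate Eq. (9) one color at a time. With $\pi_a=1$ for fermions and $\pi_a=0$ for bosons,

$$\mathcal Z=\sum_{|\mathbf k|=N}q^{\mathbf h\cdot\mathbf k+\sum_a\pi_ak_a(k_a-1)}\,\frac{(q^2)_N}{\prod_a(q^2)_{k_a}} .\tag{11}$$

For the chain (6) this is the formula of Ref. [8]. The last factor is a Gaussian multinomial coefficient in $q^2$. It has no vanishing coefficient up to its degree
$$e(\mathbf k)=\tfrac12\Big(N^2-\sum_ak_a^2\Big).$$
Each sector therefore consists of $e(\mathbf k)+1$ levels with spacing 2. In Appendix A we deduce that the spectrum of the chain of Ref. [5] is a set of consecutive integers, which for odd $m$ was checked there only numerically.

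We turn finally to the factorization. For $\alpha=0$ we have $[\Gamma,D]=0$ and $[\sum_ix_i\partial_i,D]=-D$. As for the Calogero model [16], this gives

$$H=e^{D/2}\Big(2\sum_ix_i\partial_i+\Gamma\Big)e^{-D/2},\tag{12}$$

where the exponential series terminate on polynomials.

Consider the chain (5) with $m=r\ell$ colors $(c,t)$, where $t=1,\dots,\ell$ and the statistics depends only on $t$. Write $F=\sum_{\mathbf c}|\mathbf c\rangle\otimes F_{\mathbf c}$, and associate to it
$$\Phi(\mathbf z)=\sum_{\mathbf c}\mathbf z^{\mathbf c}F_{\mathbf c}(z_1^r,\dots,z_N^r).$$
This identifies $\mathcal M$ with the analogous space $\mathcal M'$ for $\ell$ colors in the variables $\mathbf z$. The operator $2\sum_i x_i\partial_i+\Gamma$ becomes $2/r$ times the degree in $\mathbf z$.

Let $\Phi_\mu$, of degrees $d'_\mu$, be a homogeneous basis of $\mathcal M'$ over the symmetric polynomials in $\mathbf z$. By the computation above,
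$$\sum_\mu p^{d_\mu'}=\sum_{\mathbf t}p^{\sum_i i\,\delta(t_i,t_{i+1})}\equiv\mathcal Z^{(A)}(p;\ell),$$
which is the partition function of the PF chain of type $A$ with $\ell$ colors [3].

Let $e_i$ denote the elementary symmetric polynomials. The polynomials $e_i(z_1^r,\dots,z_N^r)$ and $e_i(\mathbf z)^r$ have the same lexicographically leading monomial. Hence the products

$$\Phi_{\mathbf j\mu}=e_1(\mathbf z)^{j_1}\cdots e_N(\mathbf z)^{j_N}\,\Phi_\mu,\qquad 0\le j_i<r,$$

form a $\Lambda$-basis of $\mathcal M$. Define
$$U\big(|\mathbf j\rangle\otimes|\mu\rangle\big)=\Omega\,\big(e^{D/2}\Phi_{\mathbf j\mu}\big)(\mathbf y).$$
Since $D$ lowers the degree in $\mathbf z$, these vectors are unitriangular with respect to the basis $\Omega\,\Phi_{\mathbf j\mu}(\mathbf y)$. So $U$ is invertible, and Eqs. (8) and (12) yield

$$U^{-1}\mathcal H_rU=\frac2r\Big(\sum_{i=1}^Ni\,j_i+d'_\mu\Big).\tag{13}$$

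In particular, with $p=q^{2/r}$,

$$\mathcal Z=\mathcal Z^{(A)}(p;\ell)\prod_{i=1}^N\big(1+p^i+\dots+p^{(r-1)i}\big).\tag{14}$$

For $r=2$ this is the factorization of Ref. [5]. The fermion of energy $i$ is occupied precisely when the factor $e_i(\mathbf z)$ is present. In this case $\mathcal H_2$ is Hermitian, so $U^\dagger U$ commutes with the operator (13). We may then replace $U$ by the unitary operator $U(U^\dagger U)^{-1/2}$.

## III. Spacings distribution and the Berry–Tabor conjecture

We denote by $P(s)$ the fraction of spacings between consecutive distinct levels that do not exceed $s$, after unfolding and normalizing to unit mean. Poisson's law is $P(s)=1-e^{-s}$.

We always unfold with the smooth counting function of the distinct levels. For a degenerate spectrum this differs from the convention of Ref. [5], which uses the density of states. In our convention all spacings of the unperturbed $BC_N$ chain equal 1, so it is not Poissonian in either one.

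Both of our results follow from a single criterion. Its proof combines Whitney's broken circuits [17] with the idea of sieving over linearly independent vectors, which Schmidt used for random lattices [18] (see also Ref. [19]).

Let $\mathcal K$ be a set of $M\to\infty$ nonzero vectors, no two of them proportional. Attach to each $\mathbf k\in\mathcal K$ a random point $\phi(\mathbf k)$ of the circle $\mathbb R/\mathbb Z$. Suppose that for each linearly independent ordered tuple $T$ of vectors of $\mathcal K$ the corresponding points have a joint density $f_T$. Call $T$ *free* if it is independent and its span contains no other vector of $\mathcal K$. We assume:

(C) There is a set $R$, of measure tending to 1, such that for all fixed $t$ and $s$ the sums over $t$-tuples
$$M^{-t}\sum_{T\text{ independent}}f_T\qquad\text{and}\qquad M^{-t}\sum_{T\text{ free}}f_T$$
both tend to 1, uniformly when all arguments lie within $s/M$ of $R$.

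*Under condition (C), the fraction $P_\circ(s)$ of the $M$ gaps between the points $\phi(\mathbf k)$ that do not exceed $s/M$ converges in probability to $1-e^{-s}$.*

To prove this, note first that by (C) with $t=1$ the expected fraction of points outside $R$ tends to zero. Let $Y$ be the fraction of vectors $\mathbf k$ for which $\phi(\mathbf k)\in R$ and the arc $(\phi(\mathbf k),\phi(\mathbf k)+s/M]$ contains no point. It suffices to show that $\langle Y^b\rangle\to e^{-bs}$ for $b=1,2$.

Write $Y^b$ as an average over $b$-tuples $B$ whose points lie in $R$. For $b=2$ we discard the pairs whose points are within $s/M$ of each other; by (C) they contribute $O(1/M)$. For the remaining $B$, the union of the $b$ arcs has length $bs/M$. Let $X$ be the set of vectors whose points lie in this union. We must estimate the indicator of $X=\emptyset$.

Order $\mathcal K$ arbitrarily. Call $S\subset X$ *admissible* if $B\cup S$ is independent and no $\mathbf k\in X\setminus S$ lies in the span of $B\cup\{\mathbf k'\in S:\mathbf k'>\mathbf k\}$. Let $w_j$ be the number of admissible sets of size $j$.

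If $X$ is empty, then $w_0=1$ and all other $w_j$ vanish. Otherwise, let $\mathbf e$ be the least element of $X$. Directly from the definition, a set $S$ not containing $\mathbf e$ is admissible if and only if $S\cup\{\mathbf e\}$ is. Hence $\sum_{j\le J}(-1)^jw_j$ equals $(-1)^J$ times the number of admissible $J$-sets not containing $\mathbf e$. In both cases, for every $J$,

$$\sum_{j\le2J+1}(-1)^jw_j\ \le\ \mathbf 1(X=\emptyset)\ \le\ \sum_{j\le2J}(-1)^jw_j.\tag{15}$$

A set $S\subset X$ is admissible whenever $B\cup S$ is free, and only if $B\cup S$ is independent. So $M^{-b}\langle\sum_Bw_j\rangle$ lies between $M^j/j!$ times the integrals of the two sums in (C), with $t=b+j$. The region of integration has volume $(1+o(1))(bs/M)^j$. Therefore
$$M^{-b}\Big\langle\sum_Bw_j\Big\rangle\to\frac{(bs)^j}{j!}.$$
We insert this in Eq. (15) and let $J\to\infty$, which proves the claim.

The convergence is uniform in $s$, because $P_\circ$ is monotone and the limit is continuous. Condition (C) with $t=1,2$ also shows that the points $\phi(\mathbf k)$ become uniformly distributed, in probability.

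Our first application concerns the whole spectrum for $\alpha=0$. Let the $h_a$ be independent, each uniformly distributed on an interval of length 2 contained in $[0,4]$. This covers the Hermitian chain (6) perturbed by $\sum_iu_{a_i}$, with the $u_a$ independent and uniform on $[0,2]$. Such a field shifts each energy by at most $2N$, whereas the width of the unperturbed density of states is of order $N^{3/2}$ [5].

*As $m\to\infty$, uniformly in $N\ge m$, the density of distinct levels becomes constant and*

$$\sup_s\big|P(s)-(1-e^{-s})\big|\to0\quad\text{in probability}.\tag{16}$$

Indeed, let $\mathcal K$ be the set of the $M=\binom{N+m-1}{m-1}$ color contents, and put $\phi(\mathbf k)=\mathbf h\cdot\mathbf k/2 \bmod 1$. Linearly independent integer vectors define a surjective homomorphism of tori, so $f_T\equiv1$. We show in Appendix B that the fraction of free $t$-tuples tends to 1. Thus (C) holds with $R$ the whole circle.

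It remains to relate $P$ to $P_\circ$. By Eq. (11), the set $\Sigma$ of distinct levels is contained in

$$\widetilde\Sigma=\big(\{\mathbf h\cdot\mathbf k:\mathbf k\in\mathcal K\}+2\mathbb Z\big)\cap[0,N(N+3)].$$

Almost surely $\widetilde\Sigma$ has $MN(N+3)/2$ elements, and $\Sigma$ has $n=\sum_{\mathbf k}(e(\mathbf k)+1)$ elements. The average of $\sum_ak_a^2$ over $\mathcal K$ is
$$N+\frac{2N(N-1)}{m+1}\le\frac{3N^2}m .$$
Hence $n\ge\frac12MN^2(1-3/m)$, and $\Sigma$ omits at most a fraction $6/m$ of the periodic set $\widetilde\Sigma$.

It follows that the counting function of $\Sigma$ is linear up to an error $O(n/m)$, so that the unfolding is a rescaling. The mean spacing is $(2/M)(1+O(1/m))$, and the omitted points affect only a fraction $O(1/m)$ of the gaps. Therefore
$$P(s)=P_\circ\big(s(1+O(1/m))\big)+O(1/m),$$
which proves Eq. (16).

We make no such claim for fixed $m$. The spectrum then resembles that of finitely many harmonic oscillators, whose statistics is not Poissonian [12, 20]. Note also that each individual sector is still equally spaced. The asymmetry $\alpha$ removes this last restriction, as we show next.

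Take $m=N$ and the sector $\mathbf k=(1,\dots,1)$, whose $M=N!$ levels are labeled by the permutations $\mathbf a$. Let the $\alpha_{ab}$ ($a>b$) and the $h_a$ be independent centered Gaussian variables with standard deviation $\tau$. We assume that $N^{-A}\le\tau\le1$ for some fixed $A$. The matrix $\lambda$ is arbitrary, and a nonrandom field would merely shift the sector. The unperturbed chain may therefore be taken to be the $BC_N$ chain.

Let $\sigma_{ab}(\mathbf a)=1$ if $a$ precedes $b$ in $\mathbf a$, and $-1$ otherwise. By Eq. (10), the shifted levels are

$$E_{\mathbf a}\equiv\mathcal E(\mathbf a)-\frac12\sum_{a>b}\alpha_{ab}=\mu_{\mathbf a}+\frac12\,\mathbf v_{\mathbf a}\cdot(\boldsymbol\alpha,\mathbf h).\tag{17}$$

Here $\mu_{\mathbf a}=2\sum_ii\,\delta(a_i,a_{i+1})\in[0,N^2]$. The vector $\mathbf v_{\mathbf a}$ consists of the signs $\sigma_{ab}(\mathbf a)$, $a>b$, followed by $N$ entries equal to 2. Each $E_{\mathbf a}$ is Gaussian, with variance $v^2=\frac{\tau^2}4\big(\binom N2+4N\big)$, so that $N^{-A}\le v\le N$.

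Let $g$ be the average of these $N!$ Gaussian densities, that is, the mean level density. We unfold with $G(E)=\int_{-\infty}^Eg$.

*The levels in this sector are almost surely simple, and their unfolded spacings satisfy Eq. (16) as $N\to\infty$.*

Simplicity is clear, since the $\mathbf v_{\mathbf a}$ are distinct. We verify (C) for $\mathcal K=\{\mathbf v_{\mathbf a}\}$ and $\phi(\mathbf v_{\mathbf a})=G(E_{\mathbf a})$. The argument is in the spirit of the random energy model universality of Ref. [21]. Choose $t$ permutations independently and uniformly.

The signs $\sigma_{2j,2j-1}$ are independent and unbiased. So, except with probability exponentially small in $N$, all $2^t$ sign patterns occur among these coordinates of the $t$ vectors. The tuple is then independent. It is also free. Indeed, if $\sum_i\gamma_i\mathbf v_i\in\mathcal K$, then $\sum_i\gamma_i=1$ and $|\sum_i\pm\gamma_i|=1$ for all choices of signs. This gives $\sum_i|\gamma_i|=\sum_i\gamma_i^2=1$, so one $\gamma_i$ equals 1 and the rest vanish.

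Next, generate $\mathbf a$ by ordering $N$ independent uniform variables. For fixed $\mathbf a'$, the sum $\sum_{a>b}\sigma_{ab}(\mathbf a)\sigma_{ab}(\mathbf a')$ has mean zero. It changes by at most $2N$ when one of the variables is changed. By the bounded differences inequality [22], its modulus exceeds $N^{7/4}$ with probability at most $2e^{-\sqrt N/2}$.

Thus all but a fraction $O(e^{-\sqrt N/2})$ of the tuples are *good*: they are free, and the correlations between their levels are $O(N^{-1/4})$.

For a good tuple put $z_i=(E_i-\mu_i)/v$. The joint density of its levels equals the product of the marginal densities times
$$\exp\big[O\big(N^{-1/4}(1+|\mathbf z|^2)\big)\big].$$
This factor is $1+o(1)$ for $|\mathbf z|\le\log N$. For larger $|\mathbf z|$, both the joint density and the product are smaller than any power of $1/N$.

For any other independent tuple the joint density is at most $(2/\tau)^t$, because the Gram determinant of its vectors is a positive integer. The product of the marginals is always at most $v^{-t}$. Hence the joint densities, summed over either the free or the independent tuples and divided by $M^t$, give

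$$(1+o(1))\prod_{i=1}^tg(E_i)+O(N^{-B})\tag{18}$$

for every $B$, uniformly in $E_1,\dots,E_t$. Passing to the unfolded variables divides this by $\prod_ig(E_i)$.

Take $R=G(\{g\ge N^{-3}\})$. All but an exponentially small part of the mass of $g$ lies in $[-N^2,2N^2]$, so the complement of $R$ has measure $O(1/N)$. Moreover,
$$\Big|\frac{d(g^2)}{dG}\Big|=2|g'|\le2N^{2A}.$$
So for large $N$ we have $g\ge N^{-3}/2$ within a distance $s/N!$ of $R$. Condition (C) now follows from Eq. (18).

Finally, the unfolded levels become uniformly distributed on $[0,1]$, so their mean spacing is asymptotic to $1/M$. Closing the interval into a circle adds a single gap. This completes the proof.

## Appendix A: The spectrum of the $BC_N$ chain has no holes

The antiferromagnetic chain of Ref. [5] equals $N^2$ minus a ferromagnetic one [5]. It thus suffices to consider Eq. (6) with bosonic colors and both classes present. Let $N_1$ be the number of sites of class 1. By Eq. (11), the levels of a sector are $N_1,N_1+2,\dots,f(\mathbf k)$, where

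$$f(\mathbf k)=N^2-\sum_{c_a=0}k_a^2-\sum_{c_a=1}k_a(k_a-1).$$

The lowest levels of the sectors cover $0,1,\dots,N$.

Successive particles in a color of class 0 lower $f$ by $1,3,5,\dots$, and in a color of class 1 by $0,2,4,\dots$. The maximum $f^*$ is reached by filling the $N$ cheapest places. If the last of them costs $c$, then a color of the other class has its next free place at cost $c+1$. Moving the last particle there gives a sector with $f=f^*-1$.

These two sectors have opposite parities and $N_1\le N$, so together they cover all integers from $N$ to $f^*$. The spectrum is therefore $\{0,1,\dots,f^*\}$.

## Appendix B: Computation of the fraction of free tuples

Let $\mathcal K$ be the set of color contents, with $N\ge m$, and fix $t$. A $t$-tuple that is not free either has a repeated entry, or contains $p-1$ members of a minimal dependent subset of $\mathcal K$ of size $p$, with $3\le p\le t+1$. If $n_p$ is the number of such subsets, taken with an ordering, the fraction of non-free tuples is at most
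$$\frac{t^2}M+\sum_{p=3}^{t+1}t^{p-1}\frac{n_p}{M^{p-1}}.$$
We shall prove that $n_p/M^{p-1}\to0$ as $m\to\infty$, uniformly in $N$.

A minimal dependent set satisfies a relation $\sum_i\gamma_i\mathbf k_i=0$, with nonzero integers $\gamma_i$ having no common factor. Adding the coordinates gives $\sum_i\gamma_i=0$. By Cramer's rule, $\gamma\equiv\max_i|\gamma_i|\le N^{p-1}$. At the cost of a factor $p$ we may assume $\gamma_p=-\gamma$, so that $\mathbf k_p$ is determined by the other vectors. Thus

$$\frac{n_p}{M^{p-1}}\le p\sum_{\boldsymbol\gamma}\Pr\Big[\gamma^{-1}\sum_{i<p}\gamma_i\mathbf k_i\in\mathbb Z_{\ge0}^m\Big],\tag{B1}$$

where the $\mathbf k_i$ are independent and uniform on $\mathcal K$.

Let $Q_1,Q_2,\dots$ be independent variables with $\Pr[Q=j]=(1-z)z^j$, where $z=N/(N+m-1)\ge1/2$. The uniform law on $\mathcal K$ is that of $(Q_1,\dots,Q_m)$ conditioned on its sum $W$ being $N$.

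The ratio $\Pr[W=j]/\Pr[W=j-1]=z(j+m-1)/j$ shows that $N$ is a mode of $W$. The standard deviation of $W$ is at most $\sqrt m/(1-z)$, so Chebyshev's inequality gives $\Pr[W=N]\ge(1-z)/(7\sqrt m)$. Since $\Pr[Q_m=j]\le1-z$, the conditioning multiplies the probability of any event in the first $m-1$ coordinates by at most $7\sqrt m$. Each probability in Eq. (B1) is therefore at most

$$(7\sqrt m)^{p-1}\,\theta^{\,m-1},\qquad\theta=\Pr\Big[\gamma^{-1}\sum_{i<p}\gamma_iQ_i\in\mathbb Z_{\ge0}\Big].$$

Suppose first that $\gamma=1$. Since $\sum_{i<p}\gamma_i=1$ and $p\ge3$, some $\gamma_i$ with $i<p$ equals $-1$, say $\gamma_1$. Then

$$1-\theta\ge\Pr[Q_1>Q_2+\dots+Q_{p-1}]=z(1+z)^{2-p}\ge2^{1-p}.$$

Suppose now that $\gamma\ge2$. The orders of $\gamma_1,\dots,\gamma_{p-1}$ in $\mathbb Z/\gamma\mathbb Z$ have least common multiple $\gamma$. The largest of them thus satisfies $\nu\ge\max(2,\gamma^{1/(p-1)})$. Given the other variables, divisibility by $\gamma$ fixes the corresponding $Q_i$ modulo $\nu$. Hence

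$$\theta\le\frac{1-z}{1-z^\nu}\le\min\Big(\frac23,\ \frac1\nu+1-z\Big)\le\min\Big(\frac23,\ 2m\,\gamma^{-1/(p-1)}\Big),$$

where we used $1-z\le m/N$ and $\gamma\le N^{p-1}$.

There are at most $(2\gamma)^{p-1}$ vectors $\boldsymbol\gamma$ for each $\gamma$. Put $K=p^2-1$, and apply the second bound to $K$ of the factors $\theta$ and the first bound to the rest. For $m>K+1$ we obtain

$$\frac{n_p}{M^{p-1}}\le p\,(14\sqrt m)^{p-1}\Big[(1-2^{1-p})^{m-1}+(2m)^K\Big(\frac23\Big)^{m-1-K}\sum_{\gamma\ge2}\gamma^{-2}\Big].$$

The right-hand side does not depend on $N$, and tends to zero exponentially in $m$.
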